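\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\erfc}{\operatorname{erfc}}
\newcommand{\step}[1]{\medskip\noindent\underline{\it #1}.}

\begin{document}
\title[Spreading Speeds in Random Environment]
{Spreading Speeds for Arbitrary Reactions in One Dimensional Random Environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study reaction-diffusion equations on the line in a stationary ergodic environment, with an arbitrary smooth reaction vanishing at $0$ and $1$. We prove that the leading edge of a step-like solution has a deterministic spreading speed and that, when this speed is positive, it is the speed of a random traveling wave. No KPP, ignition or non-blocking condition is imposed. Homogenization follows whenever all intermediate states are unstable, and an example shows that it can fail otherwise: a second front may have no speed at all. The wave is a limit of renormalized Heaviside solutions, and the main step is a subexponential lower bound for its instantaneous speed.
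\end{abstract}

\maketitle

\section{Introduction}
This paper is concerned with the reaction-diffusion equation
\begin{equation}\label{eq}
u_t=u_{xx}+f(x,u,\omega),\qquad x\in\R,\ t>0.
\end{equation}
Here $\omega$ belongs to a probability space $(\Omega,\PP)$ carrying a measurable, measure preserving and ergodic flow $(\pi_y)_{y\in\R}$. The reaction $f$ is measurable and satisfies
\begin{equation}\label{F1}
f(x+y,u,\omega)=f(x,u,\pi_y\omega),\qquad f(x,0,\omega)=f(x,1,\omega)=0,
\tag{F1}
\end{equation}
\begin{equation}\label{F2}
|f_u|\le L,\quad f_u \mbox{ is H\"older continuous on }\R\times[0,1],\mbox{ uniformly in }\omega .
\tag{F2}
\end{equation}
These are our only standing assumptions. They allow, for instance,
\begin{enumerate}[(a)]
\item {\it monostable reactions}: $f\ge0$ and $\EE f(0,u,\cdot)>0$ for $0<u<1$;
\item {\it combustion reactions}: $f=0$ below a random ignition temperature and $f\geq 0$ above it;
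\item {\it bistable reactions}, such as $r(x,\omega)u(1-u)(u-\theta(x,\omega))$ with $r>0$ and $0<\theta<1$;
\item {\it multistable reactions}, and reactions whose type changes with $x$.
\end{enumerate}
A solution is called {\it step-like} if its initial datum takes values in $[0,1]$, equals $1$ near $-\infty$ and equals $0$ near $+\infty$. We ask whether such a solution spreads at a deterministic speed.

For periodic environment, speeds and fronts are available for very general reactions, the long time profile being a {\it propagating terrace} of fronts (cf. \cite{DGM,GM,GHR,Wei}). For random environment the known results depend on the type of $f$. The KPP case, where the linearized equation determines the speed, goes back to G\"artner and Freidlin \cite{GF}; see also \cite{BN,Xin}. Combustion reactions were treated by Nolen and Ryzhik \cite{NR}, by Zlato\v{s} \cite{Z13}, who also covered a class of monostable reactions, and in dimensions up to three by Lin and Zlato\v{s} \cite{LZ}. Bistable reactions were treated in \cite{Nol,Z17}, under conditions which force the front to advance uniformly and to keep a bounded width. Shen \cite{Shen} introduced random traveling waves and gave criteria for their existence. Nadin \cite{Nad} constructed steepest entire solutions for arbitrary reactions and studied their speeds in the monostable case. As far as we know, the existence of a speed has remained open for general $f$, and already for (c). The difficulty is that the environment may delay the front for arbitrarily long times without stopping it, that the width of the front may be unbounded, and that the state left behind is not known in advance.

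For $0<\theta<1$ put
$$
X_\theta[u](t):=\sup\{x\mid u(x,t)\ge\theta\}.
$$
Our first result answers the question for the leading edge of the solution.

\begin{thm}\label{thm:speed}
Assume \eqref{F1} and \eqref{F2}. There are deterministic constants $c^*\in[0,2\sqrt L]$ and $\theta^*\in(0,1)$ such that, almost surely, every step-like solution of \eqref{eq} has the following properties as $t\to\infty$:
\begin{enumerate}[{\rm (i)}]
\item $\sup_{x\ge ct}u(x,t)\to0$ for every $c>c^*$;
\item if $c^*>0$, then $X_\theta[u](t)/t\to c^*$ for every $\theta\in(0,\theta^*]$.
\end{enumerate}
\end{thm}

The case $c^*=0$ includes fronts which are blocked, advance sublinearly, or retreat. Retreating fronts are described by applying the theorem to $1-u(-x,t)$.

A steady state $p$ is called {\it covariant} if $p(x+y,\omega)=p(x,\pi_y\omega)$. It is called {\it linearly unstable} if $\partial_x^2+f_u(x,p(x))$ has a positive principal Dirichlet eigenvalue on some bounded interval. We write $u^y$ for the solution with the Heaviside datum $\one_{\{x\le y\}}$.

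\begin{thm}\label{thm:wave}
Assume \eqref{F1}, \eqref{F2} and $c^*>0$. There are a covariant steady state $p$ with $0<p\le1$ and an entire solution $U$ such that, almost surely, $p$ is not linearly unstable and
\begin{enumerate}[{\rm (i)}]
\item $U_t>0$, $U(x,-\infty)=0$, $U(x,+\infty)=p(x)$, $U(0,0)=p(0)/2$, and for each $y\in\R$ there is $T(y,\omega)\in\R$ with
$$
U(x+y,t+T(y,\omega),\omega)\equiv U(x,t,\pi_y\omega);
$$
\item $X_\theta[U](t)/t\to c^*$ as $t\to\infty$, for every $\theta\in(0,\theta^*]$;
\item for $y<0$ there is a first time $s_y$ with $u^y(0,s_y)=p(0)/2$, and
$$
u^y(x,t+s_y)\to U(x,t)\mbox{ in }C^{2,1}_{loc}(\R^2)\mbox{ as }y\to-\infty;
$$
\item for every step-like solution $u$ and all $c'<c<c^*$,
$$
\frac1t\int_{c't}^{ct}\big(p(x)-u(x,t)\big)_+\,dx\to0\mbox{ as }t\to\infty.
$$
\end{enumerate}
\end{thm}

By stationarity, (iii) says that $u^0$, observed from a distant point when the front arrives there, converges in probability to the wave. If there is no room for a second front, we obtain the whole macroscopic limit.

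\begin{thm}\label{thm:hom}
Assume \eqref{F1}, \eqref{F2}, and that every covariant steady state with $0<p<1$ is almost surely linearly unstable. Then there is a deterministic $c\in\R$ such that, almost surely, every step-like solution satisfies
$$
u(x/\eps,t/\eps)\to\one_{\{x<ct\}}\mbox{ in }L^1_{loc}(\R\times[0,\infty))\mbox{ as }\eps\to0.
$$
\end{thm}

The hypothesis is the analogue of the bistability condition used in periodic environment (cf. \cite{DHZ,FZ}). It also holds in case (a), where a bounded steady state is concave, hence constant, and a covariant one must then be $0$ or $1$. In contrast with the periodic theory, the hypothesis cannot be dropped.

\begin{thm}\label{thm:ex}
Let $F(u)=u(1-u)(1-2u)^2$. There are a reaction $f=r(x,\omega)F(u)$ with $0\le r\le1$ satisfying \eqref{F1} and \eqref{F2}, a constant $c_0>0$, and deterministic sequences $t_k,t_k'\to\infty$ such that, almost surely,
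\begin{enumerate}[{\rm (i)}]
\item for each $c>0$ and all large $k$, $u^0(x,t)\le\frac12$ for $x\ge ct_k$, $t\le t_k$;
\item $\displaystyle\sup_{t\ge t_k'}\frac1{t_k'}\int_0^{c_0t_k'}\big(1-u^0(x,t)\big)\,dx\to0$ as $k\to\infty$.
\end{enumerate}
In particular, $X_\theta[u^0](t)/t$ has no limit for $\frac12<\theta<1$, and $u^0(x/\eps,t/\eps)$ has no weak limit as $\eps\to0$.
\end{thm}

Our strategy is taken from Lou's construction of periodic sharp waves of the porous medium equation \cite{Lou}. There, Heaviside solutions are renormalized and compared through their intersection number, as in \cite{DGM,KPP}, and the decisive point is to pass from a lower bound for the average speed to one for the instantaneous speed. A uniform bound of this kind cannot be expected in our setting. We first show that a positive upper spreading speed produces a nontrivial renormalized limit $U$, whose mean speed is at least as large. We then deduce from the mean speed that $U_t\ge e^{-o(t)}$ near the front. This is enough to absorb the exponentially small error made by cutting off the tail of $U$, in a subsolution of Fife--McLeod type \cite{FM}. Hence the Heaviside solution keeps up with $U$ at all times.

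Section 2 collects the tools: ergodic theorems, the intersection property, critical solutions and a barrier near $u=0$. In Section 3 we construct the wave and prove Theorems \ref{thm:speed}--\ref{thm:hom}. Section 4 contains the proof of Theorem \ref{thm:ex}.

\section{Preliminaries}
We usually omit $\omega$. Solutions take values in $[0,1]$, and entire solutions are those defined on $\R^2$. We set $a(x):=f_u(x,0)$ and extend $f$ by $a(x)u$ for $u<0$.

\subsection{Basic Facts}
For $t>0$ the value $u^y(x,t)$ is continuous and strictly increasing in $y$, with limits $0$ and $1$ as $y\to\mp\infty$. Moreover,
\begin{equation}\label{basic}
u^y(x,t)\le e^{-\sqrt L(x-y)+2Lt},\qquad u^y(x,t,\pi_z\omega)=u^{y+z}(x+z,t,\omega).
\end{equation}
Every step-like solution lies between two of the $u^y$. If $w\ge0$ is a bounded solution of $w_t=w_{xx}+b(x,t)w$ with $|b|\le L$, then
\begin{equation}\label{heat}
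w(x,t+s)\ge \frac{e^{-Ls}}{\sqrt{4\pi s}}\int_\R e^{-(x-x')^2/4s}\,w(x',t)\,dx'.
\end{equation}

We may take for $\Omega$ a compact metric space of reactions, with the shift flow. Then $\pi_h$ is ergodic for all but countably many $h$ (cf. \cite{PS}). After a parabolic rescaling we assume that $\pi_1$ is ergodic. Besides Birkhoff's theorem we use the following facts.
\begin{enumerate}[(E1)]
\item If $g\circ\pi_1\ge g$ a.s., then $g$ is a.s. constant, since both sides have the same law.
\item If $\PP(A)>0$, then a.s. the distance from $x$ to $\{n\in\Z\mid\pi_n\omega\in A\}$ is $o(|x|)$ as $|x|\to\infty$.
\item If $g_j\to g$ a.s. and $\sup_j|g_j|$ is integrable, then $\frac1n\sum_{j=0}^{n-1}g_j(\pi_j\omega)\to\EE g$ a.s. (Maker's theorem \cite{Mak}).
\end{enumerate}
By \eqref{basic} and (E1), $\bar c(\theta):=\limsup_{t\to\infty}X_\theta[u^y](t)/t$ is a.s. a constant independent of $y$, and $\bar c(\theta)\le2\sqrt L$. We define
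\begin{equation}\label{cstar}
c^*:=\max\Big\{0,\ \sup_{0<\theta<1}\bar c(\theta)\Big\}.
\end{equation}
With this definition Theorem \ref{thm:speed} (i) is immediate. The content of the theorem is the matching lower bound.

\subsection{Intersection Number}
We need only the simplest case of Sturm's theorem (cf. \cite{Ang}). We recall its proof by the determinant argument of Karlin and McGregor \cite{KM}.

\begin{lem}\label{lem:sturm}
Let $V$ be an entire solution, $t>0$ and $s\in\R$. If $u^y(x_1,t)\ge V(x_1,s)$, then $u^y(\cdot,t)\ge V(\cdot,s)$ on $(-\infty,x_1]$. If $u^y(x_1,t)\le V(x_1,s)$, then $u^y(\cdot,t)\le V(\cdot,s)$ on $[x_1,\infty)$.
\end{lem}

\begin{proof}
The function $w(x,r)=u^y(x,r)-V(x,r+s-t)$ solves $w_r=w_{xx}+bw$ with $|b|\le L$. Write $w=w_1-w_2$, where $w_1,w_2\geq 0$ solve this linear equation with the positive and negative parts of $w(\cdot,0)$ as data. These data are supported in $(-\infty,y]$ and $[y,\infty)$. The function
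$$
Q(x,x',r)=w_1(x,r)w_2(x',r)-w_1(x',r)w_2(x,r)
$$
solves $Q_r=\Delta Q+[b(x,r)+b(x',r)]Q$ in $\{x<x'\}$, vanishes for $x=x'$, and is nonnegative initially. So $Q\ge0$, which excludes $w(x,r)<0<w(x',r)$ for $x<x'$.

Suppose now that $w(x_0,t)<0$. For $r$ close to $t$ we have $w(x_0,r)<0$, and therefore $w(\cdot,r)\le0$ on $[x_0,\infty)$. By the strong maximum principle, $w(\cdot,t)<0$ on $[x_0,\infty)$. This proves the first claim, and the second is symmetric.
\end{proof}

\subsection{Critical Solutions}
Following Nadin \cite{Nad}, we call an entire solution $V$ {\it critical} if there are no entire solution $W$, time $t$ and points $x<x'$ with $V(x,t)<W(x,t)$ and $V(x',t)>W(x',t)$. We then call $V(\cdot,0)$ a {\it critical profile}. The set of critical solutions contains $0$ and $1$, is invariant under time shifts, and is compact in $C_{loc}(\R^2)$. The next lemma is essentially contained in \cite{DGM,Nad}.

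\begin{lem}\label{lem:crit}
\begin{enumerate}[{\rm (i)}]
\item If $t_j\to\infty$, then for any $y_j$ a subsequence of $u^{y_j}(x,t+t_j)$ converges in $C^{2,1}_{loc}(\R^2)$ to a critical solution.
\item Two critical solutions are either identical or strictly ordered on $\R^2$.
\item For each $x_0\in\R$ and $\theta\in(0,1)$ exactly one critical solution satisfies $V(x_0,0)=\theta$.
\item For a critical solution, $V_t\equiv0$, or $V_t>0$ on $\R^2$, or $V_t<0$ on $\R^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from parabolic estimates and Lemma \ref{lem:sturm}. If $V$ and $W$ are both critical, then at each time $V-W$ does not change sign. Its sign is the same along some sequence of times tending to $-\infty$, so (ii) follows from the comparison principle and the strong maximum principle. For (iii), choose $y_j$ with $u^{y_j}(x_0,j)=\theta$ and use (i) and (ii). Finally, $V(x,t+h)$ and $V(x,t)$ are ordered for every $h$. Letting $h\to0$ we see that $V_t$ has one sign, and the strong maximum principle gives (iv).
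\end{proof}

The construction in (iii) shows that $V$ is measurable in $\omega$. The same then holds for the objects defined from critical solutions below.

\subsection{A Barrier near Zero}
For $k>0$ we fix a deterministic $\theta_k\in(0,1)$ such that
\begin{equation}\label{thetak}
f_u(x,u)\le a(x)+k^2\qquad\mbox{for }x\in\R,\ u\le\theta_k .
\end{equation}

\begin{lem}\label{lem:barrier}
Suppose that $0$ is not linearly unstable, and let $k>0$. There are $C_k=C(k,L)\ge1$ and $\phi_k\in C^2(\R)$ with
$$
e^{-kx}\le\phi_k\le C_ke^{-kx},\qquad|\phi_k'|\le C_ke^{-kx},
$$
such that $\Psi_k(x,t):=e^{6k^2t}\phi_k(x)$ satisfies $\partial_t\Psi_k\ge\partial_x^2\Psi_k+(a+k^2)\Psi_k$.
\end{lem}

\begin{proof}
The hypothesis means that $\int ag^2\le\int g_x^2$ for all $g\in H^1(\R)$. Let $w$ solve $w_t=w_{xx}+aw$ with $w(x,0)=e^{-kx}$. Then
$$
e^{(k^2-L)t-kx}\le w(x,t)\le e^{(k^2+L)t-kx}.
$$
We improve the upper bound by Davies' method \cite{Dav}. Fix $x_0$, and put $\rho(x)=kx-k|x-x_0|$ and $g=e^\rho w$. Then $g(x,0)=e^{-k|x-x_0|}$ and
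$$
\frac12\frac{d}{dt}\int g^2=\int\big(-g_x^2+ag^2+(\rho')^2g^2\big)\le4k^2\int g^2 .
$$
Local parabolic estimates give $w(x_0,t)\le Ce^{4k^2t-kx_0}$ with $C=C(k,L)$. Hence
$$
\phi_k:=(4k^2+L)\int_0^\infty e^{-5k^2t}w(\cdot,t)\,dt
$$
satisfies $e^{-kx}\le\phi_k\le Ce^{-kx}$ and $\phi_k''+a\phi_k=5k^2\phi_k-(4k^2+L)e^{-kx}$. This equation bounds $\phi_k''$, and so $\phi_k'$, by a multiple of $e^{-kx}$. It also gives the inequality for $\Psi_k$.
\end{proof}

\section{Construction of the Random Traveling Wave}
Theorems \ref{thm:speed}--\ref{thm:hom} will be derived from the following statement.

\begin{prop}\label{prop:main}
Suppose that $c^*>0$. There are a deterministic $c_1\in[c^*,\infty)$ and, for a.e. $\omega$, a critical solution $U$ and numbers $T_n$, $n\in\Z$, such that
\begin{enumerate}[{\rm (P1)}]
\item $U_t>0$ and $U(x,-\infty)=0$;
\item $U(x+n,t+T_n,\omega)\equiv U(x,t,\pi_n\omega)$, and $T_n/n\to1/c_1$ as $n\to\pm\infty$;
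\item $\limsup_{t\to\infty}X_\theta[U](t)/t\le c_1$ for every $\theta\in(0,1)$;
\item for every $y\in\R$, every $\eps\in(0,1)$ and all large $t$,
\begin{equation}\label{star}
u^y(x,t)\ge U(x,(1-\eps)t)\qquad\mbox{for }x\le(1-\eps)c_1t .
\end{equation}
\end{enumerate}
\end{prop}

Assume (P1) and (P2), and let $g(\omega)$ be the indicator of the event that (P4) holds for $y=0$. Since $\eps$ is arbitrary, bounded shifts of $U$ in time and of the bound on $x$ do not affect (P4). So for $y\in\Z$, $g(\pi_y\omega)$ is the indicator of the event that (P4) holds for $u^y$. It is nondecreasing in $y$. By (E1), {\it it suffices to prove {\rm (P4)} for one integer $y$, which may depend on $\omega$}.

The event that $0$ is linearly unstable is invariant, so it has probability $1$ or $0$. We treat the two cases separately.

\subsection{The Unstable Case}
Here the instability bounds the passage times of the front, and the argument is rather direct. There are $R,\eta>0$ such that, with positive probability, the principal Dirichlet eigenvalue of $\partial_x^2+a$ on $(-R,R)$ is at least $2\eta$. Call $z\in\Z$ {\it active} if this holds on $(z-R,z+R)$, and let $\varphi_z$ be the corresponding eigenfunction with maximum $1$.

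Choose $\theta_0\in(0,1)$ with $f(x,u)\ge(a(x)-\eta)u$ for $0\le u\le\theta_0$. For every $\delta>0$,
\begin{equation}\label{sub1}
\min\{\delta e^{\eta t},\theta_0\}\,\varphi_z(x)
\end{equation}
is a subsolution on $(z-R,z+R)$. By the gradient estimate and Harnack's inequality, there is a deterministic $\theta_1>0$ with $\theta_0\varphi_z(z)>\theta_1$ for all active $z$.

Let $v$ be an entire solution, or let $v=u^y$ and $t\ge1$. We claim that, for every active $z$,
\begin{equation}\label{grow}
v(x,t)\ge\theta\quad\Longrightarrow\quad v(z,t')>\theta_1\ \mbox{ for all }t'\ge t+K_\theta(1+|x-z|),
\end{equation}
with a deterministic constant $K_\theta$. Indeed, $v_x(\cdot,t)$ is bounded by a deterministic constant. So \eqref{heat} with $d=1+|x-z|$ gives $v(\cdot,t+d)\ge c_\theta e^{-Cd}$ on $(z-R,z+R)$, and then we use \eqref{sub1}.

Let $z(n)$ be the largest active integer not exceeding $n$. By (E2), $z(n)=n+o(|n|)$. The increments of $z(n)$ are stationary and nonnegative, so $\EE[z(1)-z(0)]=1$.

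Let $U$ be the critical solution with $U(z(0),0)=\theta_1$. By \eqref{grow} and Lemma \ref{lem:crit} (iv), $U_t>0$. If $U(x,-\infty)>0$ for some $x$, then \eqref{grow} would give $U(z(0),0)>\theta_1$. Thus (P1) holds. By (P1) and \eqref{grow} there is a unique $T_n$ with $U(z(n),T_n)=\theta_1$. Lemma \ref{lem:crit} (iii) gives the identity in (P2), and so $T_{n+1}-T_n=T_1(\pi_n\omega)$.

For $y\in\Z$ put
$$
G(y,n):=\inf\{t\ge1\mid u^y(z(n),t)\ge\theta_1\},\qquad D_y:=G(y,1)-G(y,0).
$$
By \eqref{grow} these times are finite, and $|D_y|\le2K_{\theta_1}[z(1)-z(0)]$. As $y\to-\infty$ we have $G(y,0)\to\infty$, and $u^y(x,t+G(y,0))\to U(x,t)$ by Lemma \ref{lem:crit}. Any limit point $s$ of $D_y$ satisfies $U(z(1),s)=\theta_1$, so $D_y\to T_1$. Since $G(0,n+1)-G(0,n)=D_{-n}(\pi_n\omega)$, (E3) and Birkhoff's theorem yield
\begin{equation}\label{lim1}
\lim_{n\to\infty}\frac{G(0,n)}n=\lim_{n\to\pm\infty}\frac{T_n}n=\EE T_1=:\frac1{c_1}.
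\end{equation}
This limit is finite, and it is positive by \eqref{basic}. So (P2) holds.

If $u^0(x,t)\ge\theta$ with $t\geq 1$ and $x$ large, then \eqref{grow} gives $G(0,\lfloor x\rfloor)\le t+o(x)$, that is, $x/c_1\le t+o(x)$. Hence $c^*\le c_1$. The same argument with $T_n$ in place of $G(0,n)$ proves (P3).

Finally, let $n=\lfloor(1-\eps/2)c_1t\rfloor$ with $t$ large. By \eqref{lim1} and \eqref{grow}, $u^0(z(n),t)>\theta_1=U(z(n),T_n)$. Lemma \ref{lem:sturm} gives $u^0(\cdot,t)\ge U(\cdot,T_n)$ on $(-\infty,z(n)]$. As $T_n\ge(1-\eps)t$ and $z(n)\ge(1-\eps)c_1t$, this is \eqref{star} for $y=0$.

\subsection{The Stable and Neutral Case}
Now suppose that, almost surely, $0$ is not linearly unstable. This covers the combustion and bistable reactions, for which no bound on the passage times is available.

Fix $\kappa$ with $0<7\kappa<c^*$. As in \cite{Z13}, we locate the front by means of an exponential. For integers $y\le n$ let
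$$
H(y,n):=\sup\{t\ge0\mid u^y(x,s)\le e^{-\kappa(x-n)}\mbox{ for all }x\in\R,\ 0\le s\le t\}.
$$
This is nondecreasing in $n$. If $u^0(x,t)\ge\theta$, then $H(0,n)\le t$ whenever $0\le n<x+\kappa^{-1}\log\theta$. Therefore \eqref{cstar} implies
\begin{equation}\label{Hn}
\liminf_{n\to\infty}\frac{H(0,n)}n\le\frac1{c^*}.
\end{equation}
In particular, a.s. all $H(y,n)$ are finite.

The critical profiles form a compact and totally ordered set containing $0$. Let $\psi_n$ be the largest one satisfying
$$
\psi_n(x)\le e^{-\kappa(x-n)},\qquad x\in\R .
$$
Then $\psi_n\le\psi_{n+1}<1$ and $\psi_n(x+n,\omega)=\psi_0(x,\pi_n\omega)$.

\step{Step 1. The profiles $\psi_n$ are nontrivial}
By (E1), either a.s. all $\psi_n$ are positive, or a.s. all of them vanish. Assume the latter. Fix an integer $K\ge1$ with $\kappa K\ge7\log C_\kappa$. For $N\ge1$ let $A_N$ be the event that
$$
u^y(x,t)\le\theta_\kappa\qquad\mbox{for all integers }y\le-N,\ \mbox{all }x\ge0\mbox{ and }0\le t\le H(y,K).
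$$
We claim that $\PP(A_N)\to1$. If $\omega$ lies in none of the increasing events $A_N$, there are $y_j\to-\infty$, $x_j\ge0$ and $t_j\le H(y_j,K)$ with $u^{y_j}(x_j,t_j)>\theta_\kappa$. The $x_j$ are bounded, because $u^{y_j}(x,t_j)\le e^{-\kappa(x-K)}$. Also $t_j\to\infty$ by \eqref{basic}. Lemma \ref{lem:crit} (i) then produces a nonzero critical profile below $e^{-\kappa(x-K)}$, so that $\psi_K\not\equiv0$. This proves the claim.

Write $H_n=H(0,n)$, and let $n\ge N$ satisfy $\pi_n\omega\in A_N$. Then $u^0\le\theta_\kappa$ for $x\ge n$, $t\le H_{n+K}$. By \eqref{thetak}, we can compare $u^0$ with $e^{\kappa n}\Psi_\kappa(x,t-H_n)$ in $[n,\infty)\times[H_n,H_{n+K}]$. We obtain
$$
u^0(x,H_{n+K})\le\beta e^{-\kappa(x-n-K)},\qquad\beta:=C_\kappa e^{6\kappa^2(H_{n+K}-H_n)-\kappa K},
$$
for $x\ge n$, and this is trivially true for $x\le n$. If $\beta<1$, the supersolution
$$
\beta e^{(\kappa^2+L)(t-H_{n+K})}e^{-\kappa(x-n-K)}
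$$
would contradict the definition of $H_{n+K}$. So $\beta\ge1$, and hence $H_{n+K}-H_n\ge K/(7\kappa)$.

Since $\sum_{n=0}^{M-1}(H_{n+K}-H_n)\le KH_{M+K}$, Birkhoff's theorem gives
$$
\liminf_{M\to\infty}\frac{H_M}M\ge\frac{\PP(A_N)}{7\kappa}.
$$
For large $N$ this contradicts \eqref{Hn}. Therefore a.s. $\psi_n>0$ for all $n$.

\step{Step 2. Renormalization and the average speed}
Let $U$ be the critical solution with $U(\cdot,0)=\psi_0$. A priori it could be steady or decreasing. Put
$$
\tau:=\inf\{t\ge0\mid U(\cdot,t)=\psi_1\}\in[0,\infty],
$$
and, for integers $y<n$,
$$
G(y,n):=\inf\{t>0\mid u^y(n,t)\ge\psi_n(n)\}.
$$
We have
\begin{equation}\label{GH}
G(y,n)\le H(y,n),\qquad G(y,n)\le G(y,n+1).
\end{equation}
Indeed, for $0<t<G(y,n)$ Lemma \ref{lem:sturm} gives $u^y(x,t)\le\psi_n(x)\le e^{-\kappa(x-n)}$ for $x\ge n$, and the bound $u^y\le e^{-\kappa(x-n)}$ is trivial for $x\le n$. At $t=G(y,n+1)$ the same lemma gives $u^y(n,t)\ge\psi_{n+1}(n)\ge\psi_n(n)$.

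As $y\to-\infty$ we have $G(y,0)\to\infty$, and $u^y(x,t+G(y,0))\to U(x,t)$ by Lemma \ref{lem:crit}. If $s$ is a finite limit point of $G(y,1)-G(y,0)$, then $s\ge0$ and $U(1,s)=\psi_1(1)$. Thus $U(\cdot,s)=\psi_1$ and $s\ge\tau$. Consequently, the nonnegative functions
$$
g_N:=\min\Big\{N,\ \inf_{y\le-N}[G(y,1)-G(y,0)]\Big\}
$$
increase to a limit which is at least $\tau$. For $n\ge N$ we have $G(0,n+1)-G(0,n)\ge g_N(\pi_n\omega)$. By Birkhoff's theorem, \eqref{GH} and \eqref{Hn}, it follows that $\EE g_N\le1/c^*$. Hence
\begin{equation}\label{Etau}
\EE\tau\le1/c^* .
\end{equation}

In particular $\tau$ is a.s. finite. Define $T_0=0$ and $T_{n+1}-T_n=\tau(\pi_n\omega)$. By Lemma \ref{lem:crit} (ii), $U(\cdot,T_n)=\psi_n$ for all $n\in\Z$, which gives the identity in (P2). As $n\to-\infty$ we have $T_n\le0$ and $\psi_n\to0$, while $\psi_0>0$. So $U_t>0$, $T_n\to-\infty$ and $U(x,-\infty)=0$. It follows that $\EE\tau>0$, and (P1), (P2) hold with $c_1:=1/\EE\tau\ge c^*$. Moreover,
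\begin{equation}\label{tail}
U(x,t)\le e^{-\kappa(x-n)}\qquad\mbox{for }t\le T_n,\ x\in\R,
\end{equation}
and this implies (P3).

\step{Step 3. Lower bound of the instantaneous speed}
The next estimate plays the role of the uniform bound in \cite{Lou}.

\begin{lem}\label{lem:inst}
Let $C_*:=2L+(1+c_1)^2+1$. Almost surely, for every $\eps\in(0,\frac12)$ and all large $t$,
$$
U_t(x,t)\ge e^{-C_*\eps t}\qquad\mbox{for }|x-c_1t|\le\eps t .
$$
\end{lem}

\begin{proof}
Since $U_t>0$, for some $\delta>0$ the event $\{U_t(\cdot,0)\ge\delta\mbox{ on }[-1,1]\}$ has positive probability. By (E2) and (P2) there is an integer $n=c_1(1-\frac32\eps)t+o(t)$ such that $U_t(\cdot,T_n)\ge\delta$ on $[n-1,n+1]$. For large $t$ and $|x-c_1t|\le\eps t$ we have
$$
s:=t-T_n\in[\eps t,2\eps t],\qquad|x-n|+1\le2(1+c_1)\eps t .
$$
The function $w=U_t$ is a bounded positive solution of $w_t=w_{xx}+f_u(x,U)w$. So \eqref{heat} gives
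$$
U_t(x,t)\ge2\delta(8\pi\eps t)^{-1/2}\exp\big(-2L\eps t-(1+c_1)^2\eps t\big),
$$
which proves the lemma.
\end{proof}

\step{Step 4. The Heaviside solution keeps up with $U$}
Put $k=\kappa/2$, $\Psi=\Psi_k$ and $\mu:=k(c_1-6k)>0$. Fix $\eps\in(0,\frac12)$ with $C_*\eps<\mu/2$, and let $c_2=c_1+\eps/2$. Take a smooth nondecreasing function $\chi$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. For $t\ge t_0$ define
$$
\underline u(x,t):=U(x,t-\sigma(t))-\chi(x-c_2t)\Psi(x,t),\qquad\sigma(t):=\int_{t_0}^te^{-\mu s/2}\,ds .
$$
We choose $t_0=t_0(\omega)\ge1$ so large that, for $t\ge t_0$, we have $\sigma(t)\le1$ and
\begin{align}
U(x,t)&\le\theta_k&&\mbox{for }x\ge c_2t,\label{c1}\\
U_t(x,t-\sigma(t))&\ge e^{-C_*\eps t}&&\mbox{for }0\le x-c_2t\le1.\label{c2}
\end{align}
This is possible by (P3) and Lemma \ref{lem:inst}.

By \eqref{thetak} and \eqref{c1}, $f(x,U)-f(x,U-\chi\Psi)\le(a+k^2)\chi\Psi$ everywhere. Here and in the next display, $U$ is evaluated at time $t-\sigma(t)$. Lemma \ref{lem:barrier} then yields
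$$
\underline u_t-\underline u_{xx}-f(x,\underline u)\le-\sigma'U_t+c_2\chi'\Psi+\chi''\Psi+2\chi'\Psi_x .
$$
Outside the strip $0\le x-c_2t\le1$ the right hand side equals $-\sigma'U_t<0$. Inside the strip, $\Psi+|\Psi_x|\le2C_ke^{-\mu t}$. So by \eqref{c2} the right hand side is at most
$$
-e^{-(\mu/2+C_*\eps)t}+Ce^{-\mu t},
$$
with $C$ independent of $t_0$. After increasing $t_0$, this is negative. Thus $\underline u$ is a bounded subsolution on $\R\times[t_0,\infty)$.

By \eqref{tail}, $U(x,t_0)=O(e^{-2kx})$ as $x\to\infty$, whereas $\Psi(x,t_0)\ge e^{-kx}$. Hence $\underline u(x,t_0)\le\one_{\{x\le y\}}$ for some large integer $y$. The comparison principle gives $u^y(x,t)\ge\underline u(x,t+t_0)$, and so
$$
u^y(x,t)\ge U(x,t+t_0-1)\ge U(x,t)\qquad\mbox{for }x\le c_1t,\ t\ge0 .
$$
This proves (P4) for one integer $y$, and completes the proof of Proposition \ref{prop:main}.\hfill\qed

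\subsection{Proof of Theorems \ref{thm:speed}, \ref{thm:wave} and \ref{thm:hom}}
\mbox{}

\medskip\noindent
{\it Proof of Theorems \ref{thm:speed} and \ref{thm:wave}}.
We may assume $c^*>0$. Choose $\theta^*\in(0,1)$ with $\PP(U(0,0)\ge\theta^*)>0$. Let $\eps>0$ be small. By (E2) and (P2), for large $t$ there is an integer $n=(1-2\eps)c_1t+o(t)$ with $U(n,T_n)\ge\theta^*$ and $T_n\le(1-\eps)t$. Then $U(n,t)\ge\theta^*$, and $u^y(n,t)\ge\theta^*$ by (P4). Hence
$$
\liminf_{t\to\infty}\frac{X_{\theta^*}[u^y](t)}t\ge c_1,\qquad
\liminf_{t\to\infty}\frac{X_{\theta^*}[U](t)}t\ge c_1 .
$$
By \eqref{cstar} this gives $c^*\ge c_1$, so $c_1=c^*$. Theorem \ref{thm:speed} follows, and with (P3) so does Theorem \ref{thm:wave} (ii).

Let $p:=U(\cdot,+\infty)$, a steady state with $0<p\le1$. Two critical solutions satisfying (P1) both take all small positive values at $x=0$. So they are time shifts of each other, by Lemma \ref{lem:crit} (ii). The set of $\omega$ admitting such a solution is invariant under every $\pi_y$, $y\in\R$. By this uniqueness $p$ is covariant, and Theorem \ref{thm:wave} (i) holds once $U$ is shifted in time so that $U(0,0)=p(0)/2$.

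Suppose that $\partial_x^2+f_u(x,p)$ had a principal eigenvalue $\lambda>0$ on a bounded interval $I$. For large $t$, the function $w=p-U>0$ would satisfy $w_t\ge w_{xx}+(f_u(x,p)-\lambda/2)w$ on $I$, and would grow exponentially. So $p$ is not linearly unstable.

By (P4), $\liminf_{t\to\infty}u^y(0,t)\ge p(0)$, so $s_y$ is finite. By \eqref{basic}, $s_y\to\infty$ as $y\to-\infty$. Now (iii) follows from Lemma \ref{lem:crit} (i) and (iii).

For (iv) we return to the normalization of Proposition \ref{prop:main}. Choose $\eps$ with $c<(1-\eps)c^*$, fix $K>0$, and put $e_K:=\int_0^1(p(x)-U(x,K))\,dx$. For large $t$, every integer $n\in[c't-1,ct]$ satisfies $T_n+K\le(1-\eps)t$ and $n+1\le(1-\eps)c^*t$. So (P4) and (P2) give
$$
\int_n^{n+1}(p(x)-u(x,t))_+\,dx\le e_K(\pi_n\omega).
$$
By Birkhoff's theorem, the upper limit of the quantity in (iv) is at most $(c-c')\EE e_K$. This tends to $0$ as $K\to\infty$.\hfill\qed

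\medskip\noindent
{\it Proof of Theorem \ref{thm:hom}}.
Suppose first that $c^*>0$. By the strong maximum principle and ergodicity, either a.s. $p\equiv1$ or a.s. $0<p<1$. The second possibility is excluded, since $p$ is not linearly unstable. Theorem \ref{thm:speed} (i), Theorem \ref{thm:wave} (iv) and dominated convergence give the conclusion with $c=c^*$.

The function $1-u(-x,t)$ is a step-like solution for the reaction $-f(-x,1-u,\omega)$, which satisfies the same hypotheses for the reversed flow. Let $\tilde c^*$ be its speed. If $\tilde c^*>0$, the conclusion holds with $c=-\tilde c^*$. If $c^*=\tilde c^*=0$, then Theorem \ref{thm:speed} (i), applied to both equations, gives the conclusion with $c=0$.\hfill\qed

\section{Failure of Homogenization behind the Leading Front}
The environment in Theorem \ref{thm:ex} consists of identical reactive sites separated by inert gaps. A gap of length $l$ in which $u$ is initially $0$ holds back the values above $\frac12$ for a time of order $l^2$. Once the first front has filled the gap up to a level close to $\frac12$, the second front crosses it in time $o(l^2)$. We choose the law of the gaps so that each effect prevails along a sequence of times.

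\subsection{Crossing One Gap}
Let $b_1$ and $b_2$ be the even solutions of $b''+F(b)=0$ with $b_1(0)=\frac14$ and $b_2(0)=\frac34$. Since $F\ge0$ and $F(b_i(0))>0$, they reach $0$ at a finite distance, and we extend them by $0$ beyond it. Let $[-R,R]$ contain both supports. Fix a smooth function $0\le\alpha\le1$, equal to $1$ on $[-R,R]$ and supported in $[-R-1,R+1]$. Given sites $z_j$, $j\in\Z$, with $z_{j+1}-z_j\ge l_0:=4R+4$, we set
$$
r(x):=\sum_j\alpha(x-z_j).
$$

Let $S_t$ be the solution operator of the one-site equation $v_t=v_{xx}+\alpha(x)F(v)$. The functions $b_1$, $b_2$ and the constants in $[0,1]$ are steady subsolutions of it. The solutions starting from them increase to bounded concave steady states, which are constant zeros of $F$. So for $0<\eps<\frac12$, locally uniformly as $t\to\infty$,
\begin{equation}\label{St}
S_tb_1\to\tfrac12,\qquad S_t\eps\to\tfrac12,\qquad S_tb_2\to1,\qquad S_t(\tfrac12+\eps)\to1 .
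\end{equation}
A solution $u$ of $u_t=u_{xx}+r(x)F(u)$ is a supersolution of the heat equation, and of the one-site equation centered at any $z_j$. In particular, the inequality $u\ge b_i(\cdot-z_j)$ persists in time.

\begin{lem}\label{lem:gap}
There are finite functions $s(l)\ge l$ and $W(l)\ge0$ on $[l_0,\infty)$, with $s(l)=o(l^2)$ as $l\to\infty$, which have the following property. Let $z$ and $z+l$ be consecutive sites, and let $u(\cdot,\tau_1)\ge b_1(\cdot-z)$. Then
\begin{enumerate}[{\rm (i)}]
\item $u(\cdot,\tau_1+s(l))\ge b_1(\cdot-z-l)$;
\item if $u(\cdot,\tau_2)\ge b_2(\cdot-z)$ for some $\tau_2\ge\tau_1+W(l)$, then $u(\cdot,\tau_2+s(l))\ge b_2(\cdot-z-l)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $z=0$. For each fixed $l$, \eqref{St} shows that some finite $s(l)$ works with $W(l)=0$, and any larger value works too. It remains to show that, given $\delta>0$, one can take $s(l)=2\delta l^2$ for all large $l$. Put $\eps=\frac18\erfc(\delta^{-1/2})$.

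We have $u(0,t)\ge\frac14$ for $t\ge\tau_1$. Comparison with the heat equation on $x>0$ gives $u(x,\tau_1+t)\ge\frac14\erfc(x/(2\sqrt t))$. Hence
\begin{equation}\label{g1}
u(\cdot,\tau_1+\delta l^2)\ge\eps\quad\mbox{on }[0,2l].
\end{equation}
In case (ii), $u(x,\tau_2+t)$ lies above the solution of the heat equation on $x>0$ with boundary value $\frac34$ and initial datum $S_Wb_1$, where $W=W(l)$. As $W\to\infty$, this solution tends to $\frac12+\frac14\erfc(x/(2\sqrt t))$. So for $W$ large, depending on $l$ and $\delta$,
\begin{equation}\label{g2}
u(\cdot,\tau_2+\delta l^2)\ge\tfrac12+\eps\quad\mbox{on }[0,2l].
\end{equation}

By \eqref{St} there is $t_\delta$ with $S_{t_\delta}\eps>\frac14$ and $S_{t_\delta}(\frac12+\eps)>\frac34$ on $[-R,R]$. The operator $S_{t_\delta}$ is continuous under locally uniform convergence of the data. So for large $l$ these two inequalities remain true when the data are replaced by $0$ outside $[-l,l]$. We apply this at the site $l$, starting from \eqref{g1} and \eqref{g2}. Both conclusions hold after the time $\delta l^2+t_\delta$, which is at most $2\delta l^2$ for large $l$.
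\end{proof}

\subsection{Proof of Theorem \ref{thm:ex}}
\mbox{}

\step{Step 1. The environment}
We choose $l_0<l_1<l_2<\cdots$ inductively. Put $n_0=1$ and, for $k\ge1$,
$$
q_k:=\frac{2^{-k}}{s(l_k)},\qquad W_k:=\max_{0\le i\le k}W(l_i),\qquad n_k:=\lceil k(1+W_k)\rceil .
$$
Since $l\le s(l)=o(l^2)$, we can take $l_k$ so large that
\begin{equation}\label{choice}
q_kl_k^2\ge k^2,\qquad q_k\le2^{-k}/n_{k-1}.
\end{equation}
Let $q_0=1-\sum_{k\ge1}q_k>0$. The means $\bar l:=\sum_k q_kl_k$ and $\bar s:=\sum_k q_ks(l_k)$ are finite.

Let $(z_j)$, with $z_0\le0<z_1$, be the stationary renewal process whose gaps equal $l_k$ with probability $q_k$. It is ergodic, being a suspension of a Bernoulli shift with an integrable roof function. The reaction $r(x)F(u)$ satisfies \eqref{F1} and \eqref{F2}. The gaps $d_j=z_{j+1}-z_j$, $j\ge1$, are i.i.d., and $z_n/n\to\bar l$ a.s.

\step{Step 2. Slow times}
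Let $m_k=\lceil k/q_k\rceil$ and $t_k=l_k^2/64$. The probability that none of $d_1,\dots,d_{m_k}$ equals $l_k$ is at most $e^{-k}$. So a.s., for all large $k$, there is a gap of length $l_k$ in $[0,z_{m_k+1}]$. By \eqref{choice} its midpoint satisfies $\xi_k=O(m_k)=o(t_k)$.

On $|x-\xi_k|\le h:=l_k/4$ the function $u^0$ solves the heat equation with zero initial datum. Hence
$$
u^0(x,t)\le\frac{(x-\xi_k)^2+2t}{h^2}
$$
there, and so $u^0(\xi_k,t)\le\frac12$ for $t\le t_k$. Since $\frac12$ is a solution, comparison gives $u^0\le\frac12$ on $[\xi_k,\infty)\times[0,t_k]$. This proves (i).

\step{Step 3. Fast times}
By \eqref{choice}, $n_k\sum_{i>k}q_i\le2^{-k}$. So a.s., for all large $k$, we have $d_j\le l_k$ for $-1\le j\le n_k$. The initial datum lies above $b_1(\cdot-z_{-1})$ and $b_2(\cdot-z_{-1})$. Put $\sigma_j=\sum_{i=-1}^{j-1}s(d_i)$. Lemma \ref{lem:gap} and induction on $j$ give
$$
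u^0(\cdot,\sigma_j)\ge b_1(\cdot-z_j),\qquad u^0(\cdot,\sigma_j+W_k)\ge b_2(\cdot-z_j),\qquad-1\le j\le n_k .
$$
By the law of large numbers and $W_k\le n_k/k$, we have $\sigma_{n_k}+W_k\le2\bar sn_k$ and $z_{n_k}\ge\bar ln_k/2$ for large $k$.

Let $t_k'=3\bar sn_k$ and $c_0=\bar l/(6\bar s)$, so that $c_0t_k'\le z_{n_k}$. For $t\ge t_k'$ and $0\le j\le n_k$,
$$
u^0(x,t)\ge(S_{\bar sn_k}b_2)(x-z_j).
$$
Fix $\rho>0$. By \eqref{St}, $u^0\to1$ as $k\to\infty$, uniformly for $t\ge t_k'$ and $x$ within distance $\rho$ of these sites. The remaining part of $[0,z_{n_k}]$ has measure at most
$$
\sum_{j=0}^{n_k-1}(d_j-2\rho)_+=n_k\Big(\sum_iq_i(l_i-2\rho)_++o(1)\Big).
$$
Letting $k\to\infty$ and then $\rho\to\infty$ proves (ii).

Finally, consider $u^0(x/\eps,t/\eps)$ on $(0,c_0)\times(1,2)$. Its weak limits along $\eps=2/t_k$ are at most $\frac12$, whereas it tends to $1$ along $\eps=1/t_k'$. Likewise, for $\frac12<\theta<1$ the ratio $X_\theta[u^0](t)/t$ has upper limit at most $0$ along $t_k$ and lower limit at least $c_0$ along $t_k'$.\hfill\qed

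\begin{remark}\rm
The example relies on long inert gaps, and we do not know whether a similar one exists with finite range of dependence. Also, our theorems concern step-like data. Compactly supported data raise the separate question of whether invasion takes place, which is not addressed here.
\end{remark}

\begin{thebibliography}{99}
\bibitem{Ang} S. B. Angenent, {\it The zero set of a solution of a parabolic equation}, J. Reine Angew. Math. 390 (1988), 79--96.
\bibitem{BN} H. Berestycki and G. Nadin, {\it Spreading speeds for one-dimensional monostable reaction-diffusion equations}, J. Math. Phys. 53 (2012), 115619.
\bibitem{Dav} E. B. Davies, {\it Heat Kernels and Spectral Theory}, Cambridge University Press, 1989.
\bibitem{DHZ} W. Ding, F. Hamel and X.-Q. Zhao, {\it Bistable pulsating fronts for reaction-diffusion equations in a periodic habitat}, Indiana Univ. Math. J. 66 (2017), 1189--1265.
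\bibitem{DGM} A. Ducrot, T. Giletti and H. Matano, {\it Existence and convergence to a propagating terrace in one-dimensional reaction-diffusion equations}, Trans. Amer. Math. Soc. 366 (2014), 5541--5566.
\bibitem{FZ} J. Fang and X.-Q. Zhao, {\it Bistable traveling waves for monotone semiflows with applications}, J. Eur. Math. Soc. 17 (2015), 2243--2288.
\bibitem{FM} P. C. Fife and J. B. McLeod, {\it The approach of solutions of nonlinear diffusion equations to travelling front solutions}, Arch. Ration. Mech. Anal. 65 (1977), 335--361.
\bibitem{GF} J. G\"artner and M. I. Freidlin, {\it On the propagation of concentration waves in periodic and random media}, Soviet Math. Dokl. 20 (1979), 1282--1286.
\bibitem{GM} T. Giletti and H. Matano, {\it Existence and uniqueness of propagating terraces}, arXiv:1906.01390.
\bibitem{GHR} H. Guo, F. Hamel and L. Rossi, {\it Reaction-diffusion equations in periodic media: spreading speeds and spreading sets}, arXiv:2609.18795.
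\bibitem{KM} S. Karlin and J. McGregor, {\it Coincidence probabilities}, Pacific J. Math. 9 (1959), 1141--1164.
\bibitem{KPP} A. N. Kolmogorov, I. G. Petrovskii and N. S. Piskunov, {\it \'Etude de l'\'equation de la diffusion avec croissance de la quantit\'e de mati\`ere et son application \`a un probl\`eme biologique}, Bull. Univ. \'Etat Moscou A 1 (1937), 1--25.
\bibitem{LZ} J. Lin and A. Zlato\v{s}, {\it Stochastic homogenization for reaction-diffusion equations}, Arch. Ration. Mech. Anal. 232 (2019), 813--871.
\bibitem{Lou} B. Lou, {\it Traveling sharp waves of porous media equations in spatially periodic environment}, arXiv preprint, 2024.
\bibitem{Mak} P. T. Maker, {\it The ergodic theorem for a sequence of functions}, Duke Math. J. 6 (1940), 27--30.
\bibitem{Nad} G. Nadin, {\it Critical travelling waves for general heterogeneous one-dimensional reaction-diffusion equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 32 (2015), 841--873.
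\bibitem{Nol} J. Nolen, {\it An invariance principle for random traveling waves in one dimension}, SIAM J. Math. Anal. 43 (2011), 153--188.
\bibitem{NR} J. Nolen and L. Ryzhik, {\it Traveling waves in a one-dimensional heterogeneous medium}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009), 1021--1047.
\bibitem{PS} C. Pugh and M. Shub, {\it Ergodic elements of ergodic actions}, Compositio Math. 23 (1971), 115--122.
\bibitem{Shen} W. Shen, {\it Traveling waves in diffusive random media}, J. Dynam. Differential Equations 16 (2004), 1011--1060.
\bibitem{Wei} H. F. Weinberger, {\it On spreading speeds and traveling waves for growth and migration models in a periodic habitat}, J. Math. Biol. 45 (2002), 511--548.
\bibitem{Xin} J. Xin, {\it An Introduction to Fronts in Random Media}, Springer, 2009.
\bibitem{Z13} A. Zlato\v{s}, {\it Generalized traveling waves in disordered media: existence, uniqueness, and stability}, Arch. Ration. Mech. Anal. 208 (2013), 447--480.
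\bibitem{Z17} A. Zlato\v{s}, {\it Existence and non-existence of transition fronts for bistable and ignition reactions}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 34 (2017), 1687--1705.
\end{thebibliography}

\end{document}
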